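\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\modif}{\mathsf{modif}}
\DeclareMathOperator{\MM}{\mathsf{MM}}
\DeclareMathOperator{\NCCR}{\mathsf{NCCR}}
\DeclareMathOperator{\CT}{\mathsf{CT}}
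\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Gh}{G\text{-}\!}

\title[A short proof of descent for equivariant NCCRs]{A short proof of descent for equivariant\\ noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirano proved that, for a small action of a finite group $G$ of invertible order on a Cohen--Macaulay normal domain $S$, an equivariant reflexive module gives a noncommutative crepant resolution of $S$ exactly when it gives one of $S^G$, and likewise for CT modules. We derive this theorem from the adjunction between restriction and coinduction, without skew group rings or categories of equivariant modules. The proof needs neither a base field nor a canonical module, and it also yields Hirano's correspondence for $G$-maximal modifying modules. By a separate short argument, we extend his existence theorem for maximal modification algebras from terminal threefolds of index two to those of any index.
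\end{abstract}

\maketitle

\section{Introduction}

Van den Bergh's noncommutative crepant resolutions (NCCRs) \cite{VdB} replace a singular ring by a homologically well-behaved endomorphism algebra. We work with the version for Cohen--Macaulay rings due to Iyama and Wemyss.

\begin{dfn}[\cite{IW14a}]
Let $A$ be a Cohen--Macaulay normal domain, and let $0\neq M\in\refl A$.
\begin{itemize}
\item[(1)] $M$ is {\it modifying} if $\End_A(M)\in\CM A$.
\item[(2)] $M$ {\it gives an NCCR} if it is modifying and $\gldim\End_A(M)_\p=\dim A_\p$ for all $\p\in\Spec A$.
\item[(3)] $M$ is {\it CT} if
\[
\add M=\{X\in\CM A\mid\Hom_A(M,X)\in\CM A\}=\{X\in\CM A\mid\Hom_A(X,M)\in\CM A\}.
\]
\end{itemize}
\end{dfn}

Dao, Iyama, Takahashi and Wemyss \cite{DITW} compared the NCCRs of a ring with those of a cover graded by a finite abelian group. Hirano \cite{Hir} recently treated quotients by arbitrary finite groups. The purpose of this paper is to give a simpler proof of his main theorem.

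\subsection{Equivariant NCCRs}\label{setting}

Let a finite group $G$ act on a Cohen--Macaulay normal domain $S$ in which $|G|$ is invertible, and put $R:=S^G$. We write $\varphi_*$ for restriction of scalars from $S$ to $R$. We assume throughout that the action is {\it small}, that is, free outside a closed subset of codimension at least two. In other words, primes of height at most one have trivial inertia group:
\begin{equation}\label{small}
\text{if $\hgt\p\leq1$ and $g\neq h$ in $G$, then $g(s)-h(s)\notin\p$ for some $s\in S$.}
\end{equation}
For an $S$-module $Y$, let $Y^g$ be $Y$ with the action $s\cdot y:=g(s)y$. We call $N$ {\it $G$-stable} if $N^g\in\add N$ for all $g\in G$. A $G$-equivariant structure on $N$ is a compatible family of isomorphisms $N^g\cong N$, so equivariant modules are $G$-stable. Thus the following contains \cite[Theorems 1.2 and 4.8]{Hir}.

\begin{thm}\label{main}
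Let $0\neq N\in\refl S$ be $G$-stable.
\begin{itemize}
\item[$(1)$] $N$ is modifying over $S$ if and only if $\varphi_*N$ is modifying over $R$.
\item[$(2)$] $N$ gives an NCCR of $S$ if and only if $\varphi_*N$ gives an NCCR of $R$.
\item[$(3)$] $N$ is CT over $S$ if and only if $\varphi_*N$ is CT over $R$.
\end{itemize}
\end{thm}

The earlier proofs first determine the ring $\End_R(N)$ and then compare its modules with those of $\End_S(N)$. In \cite{DITW} this ring is a Gabriel cover. In \cite{Hir} it is the skew group ring $\End_S(N)\#G$, as in Auslander's theorem for $N=S$ \cite{Aus}. There the identification uses descent of equivariant reflexive modules, and the comparison uses a Maschke-type theorem.

We omit both steps. A known criterion describes the modules $M$ giving NCCRs through the two conditions ``$\Hom(M,X)$ is Cohen--Macaulay'' and ``$X\in\add M$''. Both pass between $R$ and $S$ by adjunction, because
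\[
X\text{ is an $R$-summand of }\Hom_R(S,X)\qquad\text{and}\qquad\Hom_R(S,Y)\cong\bigoplus_{g\in G}Y^g
\]
for $X\in\refl R$ and $Y\in\refl S$. We never compute a product in $\End_R(N)$, and we never use the cocycle condition.

The ingredients are classical. The criterion is due to Iyama and Wemyss \cite{IW14a}; for Gorenstein local rings it is stated in this form in \cite[Proposition 3.5]{SV}. The use of the splitting of $\Hom_R(S,X)$ goes back to Herzog \cite{Her}. For regular $S$ and $N=S$, compare \cite[Theorem 2.5]{Iya}, \cite[Theorem 5.7]{IW14a} and \cite{Yas}. The second formula is a reflexive version of the isomorphism $S\otimes_RS\cong\prod_GS$ for Galois extensions \cite{CHR}, which also underlies Auslander's theorem. Our observation is that these facts alone prove Theorem \ref{main}, in both directions and for all $S$ and $N$.

\subsection{$G$-maximal modifying modules}

Let $\modif A$ be the set of subcategories $\add M$, for $M$ a modifying $A$-module, ordered by inclusion. A modifying module $M$ is {\it maximal modifying} (MM) if $\add M$ is maximal in $\modif A$. Equivalently, $L\in\add M$ whenever $M\oplus L$ is modifying. The algebra $\End_A(M)$ is then a {\it maximal modification algebra} (MMA). The subsets $\NCCR A$, $\CT A$ and $\MM A$ of $\modif A$ are defined in the evident way.

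Following \cite{Hir}, let $\Gh\modif S$, $\Gh\NCCR S$ and $\Gh\CT S$ consist of the classes represented by modules that admit an equivariant structure. The {\it $G$-MM} modules are those equivariantizable modules whose class is maximal in $\Gh\modif S$, and their classes form the set $\Gh\MM S$. We recover the two companions of the main theorem.

\begin{cor}[{\cite[Theorems 1.3 and 1.9]{Hir}}]\label{cor}
The functor $\varphi_*$ has the following properties.
\begin{itemize}
\item[$(1)$] It induces injections $\Gh\NCCR S\to\NCCR R$ and $\Gh\CT S\to\CT R$.
\item[$(2)$] It induces a bijection $\Gh\MM S\to\MM R$, provided that each modifying $R$-module is a summand of $\varphi_*N$ for some equivariant modifying $S$-module $N$.
\end{itemize}
\end{cor}

\subsection{Three-dimensional terminal singularities}

Gorenstein terminal threefolds have MMAs by \cite{IW14b}. Combining this with Corollary \ref{cor}\,(2) and tilting theory, Hirano obtained MMAs in index two \cite[Corollaries 1.10 and 1.13]{Hir}. This application also has a short proof, and the proof works for every index.

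\begin{thm}\label{terminal}
Let $A$ be the coordinate ring of a complex affine threefold with terminal singularities. Then $A$ has an MMA, and so does $\widehat{A_\m}$ for each maximal ideal $\m$.
\end{thm}

This is the terminal case of \cite[Conjecture 1.5]{Hir}. The method is that of Iyama and Wemyss \cite{IWt}, who restrict modifying modules over a cDV singularity to a Du Val hyperplane section; see also \cite{Eno}. We use an anticanonical divisor in place of the hyperplane section. The derived equivalences of \cite[Theorem 1.11]{Hir} are independent of group actions, and we neither use nor reprove them.

\subsection{Notation}

Rings are noetherian and modules are finitely generated. We write $\refl A$ and $\CM A$ for the categories of reflexive and of maximal Cohen--Macaulay $A$-modules, and $(-)^*:=\Hom_A(-,A)$. The category $\add M$ consists of the summands of finite direct sums of copies of $M$.

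\section{Reflexive modules and NCCRs}

Let $A$ be a Cohen--Macaulay normal domain. This section collects known material, in which no group appears.

\subsection{Reflexive modules}

We use the following standard facts.
\begin{itemize}
\item[(R1)] An $A$-module $X$ is reflexive if and only if $\depth X_\p\geq\min\{2,\hgt\p\}$ for all $\p$ \cite[Proposition 1.4.1]{BH}. In that case $\Hom_A(Z,X)$ is reflexive for every $Z$. A map of reflexive modules is bijective if it is so at all primes of height at most one.
\item[(R2)] If $R\subseteq S$ is a finite extension of normal domains, then an $S$-module $Y$ is reflexive (resp.\ maximal Cohen--Macaulay) over $S$ if and only if it is so over $R$. Indeed, the primes $\q$ over $\p\in\Spec R$ have height $\hgt\p$ by going down, and $\depth_{R_\p}Y_\p=\min_\q\depth_{S_\q}Y_\q$.
\item[(R3)] For $0\neq M\in\refl A$, the functor $\Hom_A(M,-)$ is an equivalence from $\refl A$ to the category of $\End_A(M)$-modules that are reflexive over $A$ \cite[Lemma 2.5\,(4)]{IW14a}. It identifies $\add M$ with the projective modules.
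\end{itemize}

\subsection{The Iyama--Wemyss criterion}

The next lemma restates \cite[Proposition 2.17 and Theorem 5.4]{IW14a}. We include a proof only to show that no canonical module or equi-codimensionality is required.

\begin{lem}\label{criterion}
Let $0\neq M\in\refl A$.
\begin{itemize}
\item[$(1)$] $M$ gives an NCCR if and only if it is modifying and
\begin{equation}\label{star}
X\in\refl A,\quad\Hom_A(M,X)\in\CM A\quad\Longrightarrow\quad X\in\add M.\tag{$*$}
\end{equation}
\item[$(2)$] $M$ is CT if and only if $M\in\CM A$ and $M$ gives an NCCR.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $M$ be modifying, and put $\Lambda:=\End_A(M)$. By (R3), condition \eqref{star} says that every $\Lambda$-module lying in $\CM A$ is projective. Recall that $\gldim\Lambda_\p$ is the largest projective dimension of a simple $\Lambda_\p$-module. Recall also that $\pd Z/xZ=\pd Z+1$ if $x\in\p A_\p$ is regular on a nonzero $\Lambda_\p$-module $Z$.

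For a nonzero $\Lambda$-module $Z\in\CM A$, factoring out a system of parameters gives $\pd Z_\p+\hgt\p\leq\gldim\Lambda_\p$. So $\gldim\Lambda_\p\geq\hgt\p$, and equality for all $\p$ implies \eqref{star}.

Conversely, assume \eqref{star}, and let $\m$ be a maximal ideal of height $d$. A $d$-th syzygy over $\Lambda$ of a simple $\Lambda_\m$-module is maximal Cohen--Macaulay at $\m$ and projective at the other maximal ideals. Hence it is projective, and $\gldim\Lambda_\m\leq d$. For $\p\subsetneq\q$, a simple $\Lambda_\p$-module equals $Z_\p$ for a cyclic $\Lambda_\q$-submodule $Z$, and any $x\in\q\setminus\p$ is regular on $Z$. Thus $\gldim\Lambda_\p+1\leq\gldim\Lambda_\q$. Since $A$ is Cohen--Macaulay, each $\p\subseteq\m$ is joined to $\m$ by a chain of length $d-\hgt\p$. Therefore $\gldim\Lambda_\p\leq\hgt\p$.

(2) A CT module $M$ is modifying and lies in $\CM A$, and $A\in\add M$ because $\Hom_A(A,M)\in\CM A$. So $\Hom_A(M,X)\in\CM A$ forces $X\in\CM A$, and \eqref{star} follows. Conversely, suppose that $M\in\CM A$ gives an NCCR. So does $M^*$, since $\End_A(M^*)\cong\End_A(M)^{\rm op}$. As $\Hom_A(X,M)\cong\Hom_A(M^*,X^*)$, the two equalities defining a CT module follow from \eqref{star} for $M$ and for $M^*$.
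\end{proof}

\section{Equivariant NCCRs and $G$-MM modules}

We return to the setting of Section \ref{setting}. Averaging over $G$ shows that $R$ is an $R$-summand of $S$, so the normal domain $R$ is noetherian. By \eqref{small} the action is faithful, so the extension of fraction fields is Galois of degree $|G|$. Hence $S$, being the integral closure of $R$ in this extension, is a finite $R$-module of rank $|G|$. By (R2), its summand $R$ is Cohen--Macaulay. From now on we use (R2) without comment.

\subsection{Coinduction}

For $X\in\refl R$, set $\varphi^!X:=\Hom_R(S,X)\in\refl S$, where $(tf)(s):=f(ts)$ for $s,t\in S$. For any $S$-module $Y$, adjunction gives an isomorphism of $R$-modules
\begin{equation}\label{adj}
\Hom_S(Y,\varphi^!X)\cong\Hom_R(\varphi_*Y,X).
\end{equation}
The only computation we need is the following.

\begin{lem}\label{key}
For $Y\in\refl S$, there is an isomorphism of $S$-modules
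\[
\alpha\colon\bigoplus_{g\in G}Y^g\longrightarrow\varphi^!\varphi_*Y;\qquad(y_g)_g\longmapsto\Bigl(s\mapsto\sum_{g\in G}g(s)y_g\Bigr).
\]
\end{lem}

\begin{proof}
The map $\alpha$ is $S$-linear because $g(ts)=g(s)g(t)$. As an additive map it equals $\Hom_S(\mu,Y)$ for the $S$-algebra homomorphism
\[
\mu\colon S\otimes_RS\longrightarrow\prod_{g\in G}S;\qquad a\otimes s\longmapsto(a\,g(s))_g,
\]
where $S$ acts on the left tensor factor. By (R1), it suffices to show that $\Hom_{S_\p}(\mu_\p,Y_\p)$ is bijective when $\hgt\p\leq1$.

For $g\neq h$, choose $s$ as in \eqref{small}. Then $\mu(1\otimes s-h(s)\otimes1)$ has $h$-th coordinate zero, and its $g$-th coordinate is a unit of $S_\p$. The product of these elements over all $h\neq g$ is a unit multiple of the $g$-th basis vector. Hence $\mu_\p$ is surjective. Its source and target both have rank $|G|$, so its kernel is torsion. Since $Y_\p$ is torsion-free, the claim follows.
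\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that, for $Y\in\refl S$,
\begin{align}
\Hom_S(N,Y)\in\CM S\quad&\Longleftrightarrow\quad\Hom_R(\varphi_*N,\varphi_*Y)\in\CM R,\label{cm}\\
Y\in\add N\quad&\Longleftrightarrow\quad\varphi_*Y\in\add\varphi_*N.\label{add}
\end{align}
By \eqref{adj} and Lemma \ref{key}, we have isomorphisms of $R$-modules
\[
\Hom_R(\varphi_*N,\varphi_*Y)\cong\bigoplus_g\Hom_S(N,Y^g)\cong\Hom_S\Bigl(\bigoplus_gN^{g^{-1}},Y\Bigr).
\]
This gives \eqref{cm}, since $\add\bigoplus_gN^g=\add N$. In \eqref{add}, the implication $\Rightarrow$ is clear. If $\varphi_*Y\in\add\varphi_*N$, then Lemma \ref{key} shows that $Y$ is a summand of $\varphi^!\varphi_*Y\in\add\varphi^!\varphi_*N=\add N$. This proves the claim.

(1) Take $Y=N$ in \eqref{cm}.

(2) By (1) and Lemma \ref{criterion}\,(1), we must show that $N$ satisfies \eqref{star} if and only if $\varphi_*N$ does. If $\varphi_*N$ does, then so does $N$, by \eqref{cm} and \eqref{add}. Suppose that $N$ satisfies \eqref{star}, and let $X\in\refl R$ with $\Hom_R(\varphi_*N,X)\in\CM R$. By \eqref{adj} we have $\Hom_S(N,\varphi^!X)\in\CM S$, so $\varphi^!X\in\add N$. Since $R$ is an $R$-summand of $S$, the module $X$ is an $R$-summand of $\varphi^!X$. Hence $X\in\add\varphi_*N$.

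(3) This follows from (2) and Lemma \ref{criterion}\,(2), because $N\in\CM S$ if and only if $\varphi_*N\in\CM R$.
\end{proof}

\begin{rem}
The invertibility of $|G|$ served only to split $R\subseteq S$. Moreover, the descent of \eqref{star} used no group at all. So for any finite split extension $R\subseteq S$ of Cohen--Macaulay normal domains, a module giving an NCCR of $S$ gives one of $R$ as soon as it is modifying over $R$. For $N=S$ a complete regular local ring, this is a theorem of Yasuda \cite{Yas}.
\end{rem}

\subsection{$G$-maximal modifying modules}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}\,(1) and \eqref{add}, the functor $\varphi_*$ identifies $\Gh\modif S$ with a subposet of $\modif R$. Together with Theorem \ref{main}\,(2) and (3), this proves (1). Under the hypothesis of (2), every element of $\modif R$ lies below an element of this subposet. The two posets therefore have the same maximal elements.
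\end{proof}

\section{Three-dimensional terminal singularities}

This section is independent of Section 3. For a module $M$ over a complete local ring, let $|M|$ be the number of isomorphism classes of its indecomposable summands.

\subsection{Restriction to an anticanonical divisor}

\begin{prop}\label{bound}
Let $(A,\m)$ be a three-dimensional complete local Cohen--Macaulay normal domain whose punctured spectrum $U$ is regular. Let $I\cong\omega_A$ be an ideal such that $B:=A/I$ is a two-dimensional normal domain. If $\CM B$ has exactly $n<\infty$ indecomposable objects up to isomorphism, then $|M|\leq n$ for every modifying $A$-module $M$.
\end{prop}

\begin{proof}
Put $V:=U\cap\Spec B$ and $E:=\End_A(M)$. Reflexive $A$-modules are locally free on $U$, so we have an exact sequence of sheaves
\[
0\to(E\otimes_AI)|_U\to E|_U\to E|_V\to0.
\]
The bundle $E|_U$ is self-dual. Hence the first term is the restriction of $\Hom_A(E,\omega_A)$, which is maximal Cohen--Macaulay because $E$ is. Its first cohomology on $U$ is therefore $H^2_\m(\Hom_A(E,\omega_A))=0$. It follows that the restriction map
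\[
\End_A(M)=\Gamma(U,E|_U)\longrightarrow\Gamma(V,E|_V)=\End_V(M|_V)
\]
is surjective.

Let $M_1,\dots,M_\ell$ be the pairwise non-isomorphic indecomposable summands of $M$. Then every map $M_i|_V\to M_j|_V$ lifts to a map $M_i\to M_j$. In particular, $\End_V(M_i|_V)$ is a nonzero quotient of the local ring $\End_A(M_i)$, so $M_i|_V$ is indecomposable. If $M_i|_V\cong M_j|_V$, lift an isomorphism and its inverse to $f\colon M_i\to M_j$ and $f'\colon M_j\to M_i$. Then $f'f$ maps to $1$ in this quotient, so it is a unit, and $i=j$.

We have found $\ell$ non-isomorphic indecomposable vector bundles on $V$. Since $B$ is normal of dimension two, the category of vector bundles on $V$ is equivalent to $\CM B$. Thus $\ell\leq n$.
\end{proof}

\subsection{Existence of MMAs}

Terminal threefold singularities over $\C$ are isolated and Cohen--Macaulay. We need two further published results.
\begin{itemize}
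\item[(T1)] On the germ $(X,P)$ of a terminal threefold singularity, a general member of $|{-K_X}|$ through $P$ has a Du Val singularity at $P$. See \cite[Theorem 1.1]{Rei83} for index one, and \cite[(6.3), (6.4)]{Rei87} for higher index.
\item[(T2)] A complete Du Val singularity has finitely many indecomposable maximal Cohen--Macaulay modules up to isomorphism \cite{Her}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{terminal}]
The ideal of an anticanonical divisor is isomorphic to the canonical module. So at a singular point $\m$, Proposition \ref{bound} applies to $\widehat{A_\m}$ by (T1) and (T2), and gives a bound $n_\m$. At a smooth point it applies with $I$ generated by a regular parameter, and gives $n_\m=1$. In both cases, a modifying $\widehat{A_\m}$-module $M$ with $|M|$ as large as possible is MM.

For a modifying $A$-module $M$, each completion $\widehat{M_\m}$ is nonzero and modifying. Hence
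\[
0\leq c(M):=\sum_\m\bigl(|\widehat{M_\m}|-1\bigr)\leq\sum_\m(n_\m-1)<\infty.
\]
Choose $M$ with $c(M)$ as large as possible, and suppose that $M\oplus L$ is modifying. Then $\widehat{L_\m}\in\add\widehat{M_\m}$ for all $\m$. Now $L\in\add M$ holds exactly when the composition map $\Hom_A(M,L)\otimes_A\Hom_A(L,M)\to\End_A(L)$ is surjective, and this can be tested on completions. So $L\in\add M$, and $M$ is MM.
\end{proof}

\end{document}
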